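# Non-scattering anisotropic media: boundary regularity from one exterior cone, and without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kow, Salo and Shahgholian proved that a non-scattering Lipschitz medium has $C^{1,\alpha}$ boundary where $\nu\cdot(I-A)\nabla u^{\rm inc}$ has one sign and stays away from zero. We replace their geometric hypotheses by a single exterior cone at one point, with no regularity assumed of the domain. For Lipschitz domains we remove the sign condition: the boundary is regular unless $\nu\cdot(I-A)\nabla u^{\rm inc}$ tends to zero at the point. In the plane it suffices that $(I-A)\nabla u^{\rm inc}\ne0$ there. The matrix $A$ need only be Hölder continuous, and we obtain the optimal exponent.

## 1. Results

Let $n\ge2$ and $0<\alpha<1$. Let $\Omega\subset\mathbb R^n$ be open with $\Omega=\operatorname{int}\overline\Omega$. Let $A\in C^{0,\alpha}(\overline\Omega)$ be real, symmetric and positive definite, and let $\rho\in L^\infty(\Omega)$ be real. Write $\tilde A,\tilde\rho$ for their extensions by $I$ and $1$ outside $\Omega$.

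A complex solution of $(\Delta+\kappa^2)u^{\rm inc}=0$ is *not scattered* if there is $u\in H^1_{\rm loc}$ with
$$\operatorname{div}(\tilde A\nabla u)+\kappa^2\tilde\rho u=0,\qquad u^{\rm sc}:=u-u^{\rm inc}=0\ \text{ outside }\overline\Omega .$$
All hypotheses are needed only near a fixed point $x_0\in\partial\Omega$. Put
$$V=(I-A)\nabla u^{\rm inc}.$$
On a Lipschitz boundary, $\nu$ is the inward unit normal, defined wherever there is a tangent plane.

### Previous results

Cakoni, Vogelius and Xiao [CVX] proved higher regularity of boundaries that are already $C^{1,\alpha}$, at points where $\nu\cdot V\neq0$.

Kow, Salo and Shahgholian [KSS1, Theorem 1.1], building on [ACS], proved that $\partial\Omega$ is $C^{1,\alpha'}$ near $x_0$ for some $\alpha'>0$. They assume that $\Omega$ is Lipschitz, that $A$ is $C^1$ and $\rho$ is continuous near $x_0$, and that
$$\nu\cdot V\ge c>0\ \text{ a.e. near }x_0,\qquad\text{or}\qquad \nu\cdot V\le -c<0\ \text{ a.e. near }x_0. \tag{1}$$
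To my knowledge these are still the best general regularity theorems; see [CV, GV] for recent accounts. Condition (1) fails at a corner where $V$ enters through one face and leaves through another. It also fails wherever $V$ is tangential, a restriction noted for plane waves in [HV].

Other results concern special geometries. Planar corners with scalar $A$ are treated in [CX, X]. For $A(x_0)\ne I$, the paper [KSS2] treats piecewise $C^1$ corners and edges under conditions on the angle, with $A(x_0)-I$ a multiple of an orthogonal matrix and $\rho(x_0)=1$. These papers also cover some cases with $V(x_0)=0$, which we do not address.

### New results

Let $\mathcal V\subset\mathbb R^n$ be the span of $\operatorname{Re}V(x_0)$ and $\operatorname{Im}V(x_0)$ over all waves that are not scattered, at all wave numbers.

**Theorem 1.** *Assume one of the following.*

* **(a)** *Near $x_0$, the set $\Omega$ misses an open circular cone, of any opening, with vertex $x_0$ and axis $e\in\mathcal V\setminus\{0\}$.*
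* **(b)** *$\Omega$ is Lipschitz near $x_0$, and $\limsup_{z\to x_0}|e\cdot\nu(z)|>0$ for some $e\in\mathcal V$.*
* **(c)** *$\Omega$ is Lipschitz near $x_0$, and $\dim\mathcal V\ge n-1$.*

*Then near $x_0$, $\Omega$ is the epigraph of a $C^{1,\alpha}$ function, and each $u^{\rm sc}$ is $C^{1,\alpha}$ in $\overline\Omega$. In cases (a) and (b), moreover, $e\cdot\nu(x_0)\neq0$.*

Each of (a) and (b) contains the theorem of [KSS1]. For (b) this is clear. For (a), condition (1) makes $\chi_\Omega$ monotone near $x_0$ in all directions close to $\pm\operatorname{Re}V(x_0)$, which gives the cone. Case (c) covers tangential fields.

**Theorem 2.** *Let $n=2$ and let $\Omega$ be Lipschitz near $x_0$. If one wave with $V(x_0)\ne0$ is not scattered, then $\partial\Omega$ is $C^{1,\alpha}$ near $x_0$. If in addition $A$ and $\rho$ extend smoothly (analytically) to a neighbourhood of $x_0$, then $\partial\Omega$ is smooth (analytic) near $x_0$.*

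For constant scalar conductivities at zero frequency, analyticity results go back to Alessandrini and Isakov [AI]. No novelty is claimed for Theorem 2 in that special case.

The theorems have the following immediate consequences.

* On every non-scattering Lipschitz boundary, $\nu\cdot V$ extends to a continuous function, which vanishes at all singular points.
* Every wave with $V(x_0)\ne0$ is scattered if $\Omega$ lies near $x_0$ in a cone with vertex $x_0$ and half-angle less than $\pi/2$. This includes outward cusps and fractal tips. The same holds if $\Omega$ is Lipschitz and its limiting normals at $x_0$ span $\mathbb R^n$.
* Let $\Omega$ be Lipschitz and $I-A(x_0)$ invertible. If $\partial\Omega$ is not $C^{1,\alpha}$ near $x_0$, the directions of all non-scattered plane waves span at most $n-2$ dimensions. If $n=2$, the coefficients are analytic, and $\partial\Omega$ is not analytic near $x_0$, then every plane wave is scattered.

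Section 7 gives examples showing that the hypotheses and the exponent are sharp.

The growth and sign arguments (Lemmas 3 and 5) follow [ACS, KSS1]. Integration along $V$ is Baiocchi's transform for the dam problem [B]. The main new steps are a non-degeneracy lemma for rough sets (Lemma 4), a Liouville theorem without transversality (Proposition 8), and an excess decay estimate that needs no sign (Lemma 10).

## 2. The local problem and its blow-ups

Take $x_0=0$, write $\chi=\chi_\Omega$, and extend $A$ as a symmetric $C^{0,\alpha}$ matrix near $0$. By the De Giorgi–Nash theorem, $w=u^{\rm sc}$ is continuous. It therefore vanishes on the whole complement of $\Omega$, and
$$\operatorname{div}(A\nabla w-\chi V)=\chi h,\qquad w=0\ \text{ outside }\Omega, \tag{P}$$
where $h=\kappa^2(u^{\rm inc}-\rho u)$.

By linearity, each $e\in\mathcal V$ equals $V(0)$ for a real solution of (P) with $w\in H^1$, $V\in C^{0,\alpha}$ and $h\in L^\infty$. The proof of Theorem 1 uses nothing else. A linear change of variables $y=Mx$ preserves (P), with $A$ replaced by $MAM^T$ and $V$ by $MV$.

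Let $\Sigma=\{0\}$ in case (a). In the Lipschitz cases, let $\Sigma$ be a small neighbourhood of $0$ in $\partial\Omega$. The points of $\Sigma$ have exterior cones of a fixed size.

**Lemma 3.** *For $z\in\Sigma$ and $x$ near $0$, we have $|w(x)|\le C|x-z|$.*

*Proof.* Let $S(z,r)=r^{-1-n/2}\|w\|_{L^2(B_r(z))}$. We claim that $S(z,r/2)\le\max\{S(z,r)/2,M\}$ for some $M$ and all small $r$.

Otherwise there are $z_k\in\Sigma$ and $r_k\to0$ with $S_k:=S(z_k,r_k/2)>\max\{S(z_k,r_k)/2,k\}$. The functions $w(z_k+r_kx)/(r_kS_k)$ are bounded in $L^2(B_1)$, and hence in $H^1_{\rm loc}(B_1)$ by Caccioppoli's inequality. A subsequence converges in $L^2_{\rm loc}$ to a nonzero solution of a homogeneous elliptic equation with constant coefficients. The limit vanishes on an open cone, which contradicts its analyticity.

Thus $S$ is bounded, and the local $L^\infty$ estimate finishes the proof. ∎

A *blow-up sequence* is
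$$w_k(x)=w(z_k+r_kx)/r_k,\qquad \Omega_k=(\Omega-z_k)/r_k,$$
where $z_k\in\Sigma$, $z_k\to0$ and $r_k\to0$. It solves (P) with $A_k\to A(0)$, $V_k\to V(0)$ and $h_k\to0$ locally uniformly.

By Lemma 3 and the De Giorgi–Nash estimate, a subsequence satisfies $w_k\to W$ locally uniformly and weakly in $H^1_{\rm loc}$, and $\chi_{\Omega_k}\to\chi_\infty$ weakly-$*$. The limits satisfy
$$\operatorname{div}(A(0)\nabla W)=V(0)\cdot\nabla\chi_\infty,\qquad |W|\le C|x|,\qquad \chi_\infty=1\ \text{ a.e. on }\{W\ne0\}. \tag{2}$$

For $H=\{x\cdot\nu>0\}$, write $\Omega_k\to H$ if each compact subset of $H$ eventually lies in $\Omega_k$, and each compact subset of $\mathbb R^n\setminus\overline H$ eventually misses $\Omega_k$. In that case
$$W=\frac{V(0)\cdot\nu}{\nu\cdot A(0)\nu}\,(x\cdot\nu)_+, \tag{3}$$
because the difference of the two sides solves the homogeneous equation and vanishes outside $H$.

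**Lemma 4.** *Let $(\Omega_k,w_k)$ solve (P) in a neighbourhood of a closed vertical segment. Suppose that there $A_k\to A_*$ (constant and positive definite), $V_k\to e_n$ and $h_k\to0$ uniformly, and $w_k\to0$ in $L^2$. If the $\Omega_k$ miss a fixed neighbourhood of the lower endpoint, then for large $k$ they miss a fixed neighbourhood of the upper endpoint.*

*Proof.* Let the segment be $\{0\}\times[b,0]$ with $b<0$. Put
$$q_t=(t-x_n-K|x'|^2)_+,\qquad P_t=\{q_t>0,\ x_n>b\}.$$
Choose $s>0$ small and $K$ large, so that $\overline{P_{2s}}$ lies in the given neighbourhood and the $\Omega_k$ miss a neighbourhood of its base.

Drop the index $k$. For $t\in[s,2s]$ let $Y(t)=\int_{P_t}w^2$. All integrals below are over $P_t$, and the base contributes no boundary terms. Testing (P) with $wq_t^2$ gives
$$\int|\nabla w|^2q_t^2\le C\int\chi q_t^2+CY(t).$$
Next test with $q_t^3$. Since $-V\cdot\nabla q_t\ge\frac12$ on $P_t$ for large $k$,
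$$\frac32\int\chi q_t^2\le\int w\operatorname{div}(A_*\nabla q_t^3)+o(1)\int(|\nabla w|+\chi)q_t^2 .$$
The first term on the right is at most $C\int\chi|w|q_t\le\frac12\int\chi q_t^2+CY(t)$. Also $|\nabla w|\le\chi+|\nabla w|^2$ a.e. Hence, for large $k$,
$$\int(\chi+|\nabla w|^2)q_t^2\le CY(t). \tag{4}$$

For $s\le t'<t$ let $\zeta=\min\{1,(2q_t/(t-t')-1)_+\}$, which equals $1$ on $P_{t'}$. Sobolev's inequality and (4) give
$$Y(t')\le C\,|P_t\cap\{\zeta w\ne0\}|^{2/n}\int|\nabla(\zeta w)|^2\le C\big((t-t')^{-2}Y(t)\big)^{1+2/n}.$$
Since $Y(2s)\to0$, De Giorgi's iteration along $t_i=s+2^{-i}s$ gives $Y(s)=0$ for large $k$. By (4), the open set $\Omega_k\cap P_s$ has measure zero, so it is empty. ∎

## 3. Global solutions

**Lemma 5.** *Let $W\in C(\mathbb R^n)\cap H^1_{\rm loc}$ be harmonic on $\{W\neq0\}$, satisfy $|W|\le C|x|$, and vanish on an open cone with vertex $0$. Then $W$ does not change sign.*

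*Proof.* The functions $W_\pm$ are subharmonic. Caccioppoli's inequality on dyadic balls gives
$$I_\pm(r):=\int_{B_r}|\nabla W_\pm|^2|x|^{2-n}\le Cr^2.$$
Let $s_\pm(r)$ be the fraction of $\partial B_r$ on which $W_\pm>0$. The Alt–Caffarelli–Friedman inequality [ACF, proof of Lemma 5.1] states that $rI_\pm'\ge2\gamma_\pm I_\pm$ a.e., where $\gamma_\pm$ is the characteristic constant of that spherical set. By Friedland and Hayman [FH], $\gamma_\pm\ge2(1-s_\pm)$.

The cone gives $s_++s_-\le1-\vartheta$ with $\vartheta>0$. Thus $r^{-4-4\vartheta}I_+I_-$ is nondecreasing. It tends to $0$ as $r\to\infty$, so $I_+I_-\equiv0$. ∎

Let $D=\{x_n>f(x')\}$, where $f$ is $L$-Lipschitz on $\mathbb R^{n-1}$ and $f(0)=0$. We recall the boundary Harnack and Carleson estimates [CS, Chapter 11]. If $p,q$ are positive and harmonic in $D\cap B_R$ and vanish continuously on $\partial D\cap B_R$, then on $D\cap B_{2cR}$
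$$\sup\frac pq\le C\inf\frac pq,\qquad p(x)\le C\Big(\frac{\operatorname{dist}(x,\partial D)}R\Big)^{\gamma}p(cRe_n). \tag{5}$$
The constants $c,C,\gamma>0$ depend only on $n$ and $L$.

In particular, two positive harmonic functions $p,q$ on $D$ that vanish on $\partial D$ are proportional. To see this, apply (5) to $p-(\inf_D p/q)q$ and $q$, and let $R\to\infty$.

Fix $a\in(0,\frac14)$ with $B_{4a}(e_n)\subset\{x_n>L|x'|\}$, and put $K_R=\overline{B_{aR}(Re_n)}$.

**Lemma 6.** *Let $p>0$ be harmonic in $D$ and vanish continuously on $\partial D$. Let $S\ge0$ be continuous and superharmonic in $D$, and let $\lambda=\inf_D S/p$. Then the mean $m_R$ of $S-\lambda p$ over $K_R$ satisfies $m_R/p(Re_n)\to0$ as $R\to\infty$.*

*Proof.* The mean value inequality on balls of radius $2aR$ gives $S-\lambda p\ge2^{-n}m_R$ on $K_R$. Hence $S-\lambda p\ge2^{-n}m_RG_R$ in $D$, where $G_R$ is the capacitary potential of $K_R$ in $D$.

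Harnack's inequality and (5), applied in $B_{R/2}$, give $G_R\ge c'p/p(Re_n)$ on $D\cap B_{cR}$. So for each $x\in D$,
$$\limsup_{R\to\infty}\frac{m_R}{p(Re_n)}\le C\Big(\frac{S(x)}{p(x)}-\lambda\Big).$$
Take the infimum over $x$. ∎

**Lemma 7.** *Let $U\ge0$, $U\not\equiv0$, solve $\Delta U=\chi_{\{U>0\}}$ in $\mathbb R^n$ and vanish on an open circular cone $\Gamma$ with vertex $0$. Then $U=\frac12(x\cdot\nu-c)_+^2$ for a unit vector $\nu$ and some $c\ge0$.*

*Proof.* By Caffarelli's theorem [C], global solutions of the obstacle problem with nonempty zero set are convex. Let $\xi\in-\Gamma$. For every $x$ we have $x-t\xi\in\Gamma$ for large $t$, so convexity gives $\partial_\xi U\ge0$. Therefore $\{U>0\}$ is a Lipschitz epigraph.

The functions $\partial_\xi U$ are nonnegative and harmonic in this epigraph and vanish on its boundary. They are thus all multiples of one function. Hence $U$ is a monotone function of one variable, and the formula follows. ∎

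**Proposition 8.** *Let $D$ be as above and $V\in\mathbb R^n$. Let $W\in C(\mathbb R^n)\cap H^1_{\rm loc}$ satisfy*
$$\Delta W=V\cdot\nabla\chi_D,\qquad W=0\text{ outside }D,\qquad |W|\le C|x|.$$
*If $W\not\equiv0$, then $D=\{x\cdot\nu>0\}$ for some $\nu$ with $V\cdot\nu\neq0$.*

*Proof.* **Step 1: monotonicity.** By Lemma 5, after changing the signs of $W$ and $V$ if necessary, $W>0$ in $D$. Then $W$ is subharmonic in $\mathbb R^n$, so $V\cdot\nabla\chi_D\ge0$. Thus the sets
$$D+tV=\{x_n>f_t(x')\},\qquad f_t(x')=f(x'-tV')+tV_n,$$
decrease as $t$ increases. Let $D_\infty$ be their intersection.

Apply Lemma 6 with $p=W$ and $S=W(\cdot+te_n)$, where $t>0$. It gives $W((R+t)e_n)/W(Re_n)\to\lambda$. Harnack's inequality forces $\lambda=1$. Hence $\partial_nW\ge0$.

**Step 2: integration along $V$.** The function $U_t(x)=\int_0^tW(x-sV)\,ds$ is nonnegative and vanishes outside $D$. It satisfies $\Delta U_t=\chi_D-\chi_{D+tV}$. Since $U_t(0)=0$, Harnack's inequality gives $U_t\le C|x|^2$ uniformly in $t$. Therefore $U_t$ increases to a function $U\in C^1(\mathbb R^n)$ with
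$$\Delta U=\chi_D-\chi_{D_\infty},\qquad V\cdot\nabla U=W,\qquad \partial_nU\ge0,\qquad\{U>0\}=D .$$

**Step 3: $D_\infty$ is empty.** Since $\chi_{D_\infty}$ is nondecreasing in $x_n$, the function $\partial_nU$ is superharmonic in $D$. Let $\lambda=\inf_D\partial_nU/W$, and put
$$W_R(x)=\frac{W(Rx)}{W(Re_n)},\qquad S_R(x)=\frac{(\partial_nU-\lambda W)(Rx)}{W(Re_n)} .$$
Lemma 6 says that $S_R\to0$ in $L^1(K_1)$. Moreover, in the sense of distributions,
$$V\cdot\nabla S_R=(e_n-\lambda V)\cdot\nabla W_R .$$

By (5) and Harnack's inequality, along some sequence $R\to\infty$ we have $f(R\,\cdot)/R\to f_*$ and $W_R\to W_*$ locally uniformly. Here $W_*$ is positive and harmonic in $D_*=\{x_n>f_*\}$ and vanishes elsewhere. We obtain $(e_n-\lambda V)\cdot\nabla W_*=0$ in $K_1$, and hence in $D_*$ by analyticity.

So $W_*$ is constant along each line with direction $e_n-\lambda V$ for as long as the line stays in $D_*=\{W_*>0\}$. Such a line can therefore never leave $D_*$. Thus $D_*$ and $\partial D_*$ are invariant under translation by $e_n-\lambda V$.

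Since $0\in\partial D_*$, this gives $f_*(-\lambda V')=1-\lambda V_n$. Equivalently, $f_{\lambda R}(0)/R\to1$ along the sequence. The $f_t$ are all $L$-Lipschitz, so they tend to $+\infty$ everywhere, and $D_\infty=\emptyset$.

Lemma 7 now shows that $D$ is a half-space and $W=(V\cdot\nu)(x\cdot\nu)_+$. ∎

## 4. Flatness implies regularity

**Proposition 9.** *Suppose a blow-up sequence satisfies $\Omega_k\to\{x\cdot\nu>0\}$. Assume either*

* **(T)** *$e\cdot\nu\ne0$ for some $e\in\mathcal V$, or*
* **(S)** *$\Omega$ is Lipschitz near $0$ and $\nu^\perp\subset\mathcal V$.*

*Then for large $k$, $\Omega$ is a $C^{1,\alpha}$ epigraph near $z_k$, and $\nu(z_k)\to\nu$.*

After a linear change of variables, the half-space is $H=\{x_n>0\}$ and we are in one of the following situations.

* In case (T), there is one solution of (P), with $V(0)=V_*:=e_n$.
* In case (S), there are $n-1$ solutions $w^j$, with $V^j(0)=V_*^j:=e_j$, and $\Omega$ is an $L$-Lipschitz epigraph in the direction $e_n$. We write $w=(w^j)$ and read formulas componentwise.

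Let $A_*$ be the value of $A$ at $x_0$ in these coordinates. Constants below depend only on $n$, $A_*$ and $L$.

Let $Q_r=B'_r\times(-r,r)$ and $Q_r^+=Q_r\cap H$. For any solution of (P) in $Q_1$ and any affine function $\ell(x')$, define
$$d_\ell=x_n-\ell(x'),\qquad \beta_\ell=\frac{V(0)\cdot\nabla d_\ell}{\nabla d_\ell\cdot A(0)\nabla d_\ell},$$
$$E_r(\ell)^2=r^{-n-2}\int_{Q_r\cap\Omega}|w-\beta_\ell d_\ell|^2+r^{-n-1}\int_{Q_r\cap(\Omega\triangle\{d_\ell>0\})}|d_\ell| .$$
Call the solution *$(r,\ell,\varepsilon)$-flat* if
$$E_r(\ell)\le\varepsilon,\qquad|\ell(0)|\le r/4,\qquad\Omega\cap Q_r\subset\{x_n>-r/2\}.$$

**Lemma 10.** *There is $C_0$ such that for each $\theta\in(0,\frac18)$ there is $\delta>0$ with the following property. Consider a solution of (P) in $Q_1$ with $0\in\partial\Omega$, where in case (S) $\Omega$ is an $L$-Lipschitz epigraph. Suppose it is $(1,\ell,\varepsilon)$-flat with $0<\varepsilon\le\delta$, and*
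$$|\nabla\ell|+|A(0)-A_*|+|V(0)-V_*|\le\delta,$$
$$\omega:=\big\||A-A(0)|+|V-V(0)|+|h|\big\|_{L^\infty(Q_1)}\le\delta\varepsilon .$$
*Then it is $(\theta,\tilde\ell,C_0\theta\varepsilon)$-flat for some affine $\tilde\ell$ with $\sup_{B_1'}|\tilde\ell-\ell|\le C_0\varepsilon$.*

*Proof.* Fix $\theta$, and take any sequence of such data with $\delta_k\to0$. It suffices to prove the conclusion along a subsequence, with $C_0$ independent of $\theta$ and of the sequence.

Write $\chi_k=\chi_{\Omega_k}$ and $\beta_k=\beta_{\ell_k}$. Then $\beta_k\to\beta_*$, where $\beta_*>0$ in case (T) and $\beta_*=0$ in case (S).

**Step 1: the boundary lies in a thin strip.** We may assume that $\ell_k$ tends to a constant $c\in[-\frac14,\frac14]$. The excess bound gives $\chi_k\to\chi_{\{x_n>c\}}$ in $L^1(Q_1)$ and $w_k\to\beta_*(x_n-c)_+$ in $L^2(Q_1)$. By the De Giorgi–Nash estimate, the latter convergence is locally uniform.

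It follows that $\Omega_k\to\{x_n>c\}$ within $Q_1$. In case (S) this is due to the Lipschitz bound. In case (T), use uniform convergence above the plane, and use Lemma 4 below it, starting from the empty region $\{x_n<-\frac12\}$. Since $0\in\partial\Omega_k$, we get $c=0$. In particular, $\Omega_k\cap Q_\theta\subset\{x_n>-\theta/2\}$ for large $k$.

Now apply the maps $x\mapsto(x',d_{\ell_k}(x))$, which preserve volume and tend to the identity. The image of $Q_1$ contains $Q_{3/4}$, and the image of $Q_\theta$ lies in $Q_{2\theta}$. Let $A_k^0,V_k^0$ be the transforms of $A_k(0),V_k(0)$; the numbers $\beta_\ell$ are unchanged. In the new coordinates $\ell_k=0$, and for some $\sigma_k\to0$,
$$\{x_n\ge\sigma_k\}\subset\Omega_k\subset\{x_n>-\sigma_k\}\quad\text{within }Q_{3/4}.$$

**Step 2: an energy estimate.** Put $v_k=w_k-\beta_kx_n$ and $T_k=V_k^0-\beta_kA_k^0e_n$. By the choice of $\beta_k$, the vector $T_k$ is horizontal. It converges to $T_*=V_*-\beta_*A_*e_n$. For $\varphi\in H_0^1(Q_{3/4})$, equation (P) becomes
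$$\int_{\Omega_k}\big[(A_k\nabla v_k+F_k)\cdot\nabla\varphi+h_k\varphi\big]=\int(\chi_k-\chi_H)\,T_k\cdot\nabla\varphi . \tag{6}$$
Here $F_k=\beta_k(A_k-A_k^0)e_n-(V_k-V_k^0)$ and $h_k$ are uniformly $o(\varepsilon_k)$. We have used that $\int_HT_k\cdot\nabla\varphi=0$.

Take $\varphi=\eta^2v_k$ with a cutoff $\eta$. The part $\eta^2w_k$ contributes nothing to the right side, since it vanishes outside $\Omega_k$. The remaining part contributes
$$-\beta_k\int(\chi_k-\chi_H)\,x_n\,T_k\cdot\nabla\eta^2,$$
which is $O(\varepsilon_k^2)$ by the second term of the excess. Consequently
$$\int_{\Omega_k\cap Q_{1/2}}\big(|v_k|^2+|\nabla v_k|^2\big)\le C\varepsilon_k^2. \tag{7}$$
Along a subsequence, $v_k/\varepsilon_k\rightharpoonup v$ in $H^1(Q_{1/2}\cap\{x_n>s\})$ for every $s>0$, and $\|v\|_{H^1(Q_{1/2}^+)}\le C$.

**Step 3: strong convergence.** For $x'\in B'_{1/2}$, let $f_k(x')$ be the largest $t\in[-\sigma_k,\sigma_k]$ with $(x',t)\notin\Omega_k$. Put
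$$g_k=f_k/\varepsilon_k,\qquad G_k=\Omega_k\cap Q_{1/2}\cap\{x_n<f_k\}.$$
In case (S), $G_k$ is empty. In case (T), $w_k$ vanishes at the heights $-\sigma_k$ and $f_k$, so $\int_{G_k}\partial_nw_k=0$. By (7),
$$\beta_k|G_k|=-\int_{G_k}\partial_nv_k\le C\varepsilon_k|G_k|^{1/2}.$$
Since $v_k\to0$ uniformly on $G_k$, in both cases
$$|G_k|\le C\varepsilon_k^2,\qquad\int_{G_k}|v_k|^2=o(\varepsilon_k^2). \tag{8}$$

For fixed small $s>0$ and large $k$, integration of (7) along vertical segments gives
$$\int_{B'_{1/2}}\ \sup_{f_k(x')\le t\le s}|v_k(x',t)-v_k(x',s)|^2\,dx'\le Cs\,\varepsilon_k^2 .$$
The traces of $v_k/\varepsilon_k$ on $\{x_n=s\}$ converge strongly in $L^2$, and $v_k(x',f_k)=-\beta_kf_k$. Let $k\to\infty$ and then $s\to0$. Using (8), we get
$$\chi_kv_k/\varepsilon_k\to\chi_Hv\ \text{ in }L^2(Q_{1/2}),\qquad-\beta_kg_k\to v(\cdot,0)\ \text{ in }L^2(B'_{1/2}). \tag{9}$$

We claim that a subsequence of $g_k$ converges strongly in $L^2_{\rm loc}(B'_{1/2})$ to some $g$ with $\|g\|_{L^2}\le C$. In case (T) this follows from (9).

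In case (S), the excess bound gives $\int g_k^2\le2$, so we may assume $g_k\rightharpoonup g$. Test (6) with $\psi(x')\zeta(x_n/s)$, where $\psi\in H_0^1(B'_{1/2})$ and $\zeta$ is a cutoff equal to $1$ near $0$. For fixed $s$ and large $k$, (7) yields
$$\Big|\int g_k\,T_k^j\cdot\nabla\psi\Big|\le C\big(s^{1/2}\|\nabla\psi\|_{L^2}+s^{-1/2}\|\psi\|_{L^2}\big).$$
Let $\phi_k\in H_0^1(B'_{1/2})$ solve $\Delta\phi_k=g_k-g$. Then $\phi_k$ is bounded in $H^2$ and tends to $0$ in $H^1$. Take $\psi=\eta\,\partial_j\phi_k$ with a cutoff $\eta\ge0$, sum over $j$, and use $T_k^j\to e_j$. Letting $k\to\infty$ and then $s\to0$ gives $\int\eta\,g_k(g_k-g)\to0$. Hence $\int\eta(g_k-g)^2\to0$, as claimed.

**Step 4: the limit problem.** Divide (6) by $\varepsilon_k$ and pass to the limit, using (7)–(9). For $\varphi\in C_c^\infty(Q_{1/2})$ we obtain
$$\int_{Q_{1/2}^+}A_*\nabla v\cdot\nabla\varphi=-\int_{B'_{1/2}}g\,T_*\cdot\nabla\varphi(\cdot,0),\qquad v(\cdot,0)=-\beta_*g. \tag{10}$$
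Thus $\operatorname{div}(A_*\nabla v)=0$, and $e_n\cdot A_*\nabla v=-T_*\cdot\nabla g$ on $\{x_n=0\}$.

In case (S), each $v^j$ has zero boundary values, so it is smooth up to $\{x_n=0\}$. Then $\partial_jg=-e_n\cdot A_*\nabla v^j$ is smooth for every $j<n$.

In case (T), write $\partial_T=T_*\cdot\nabla$. The right side of the integral identity in (10) equals
$$\beta_*^{-1}\int_{Q_{1/2}^+}(\partial_Tv\,\partial_n\varphi-\partial_nv\,\partial_T\varphi),$$
which is antisymmetric in $v$ and $\varphi$. So $v$ solves the homogeneous conormal problem for a constant matrix with symmetric part $A_*$. Tangential difference quotients show that $v$ is smooth up to $\{x_n=0\}$.

In both cases,
$$\|v\|_{C^2(\overline{Q_{1/4}^+})}+\|g\|_{C^2(\overline{B'_{1/4}})}\le C.$$

**Step 5: the new plane.** Let $\xi=\nabla g(0)$ and $\mu(x')=g(0)+\xi\cdot x'$, and set $\tilde\ell_k=\varepsilon_k\mu$. Differentiating the formula for $\beta_\ell$ gives
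$$\frac{\beta_{\tilde\ell_k}d_{\tilde\ell_k}-\beta_kx_n}{\varepsilon_k}\to P(x):=\frac{\beta_*\,\xi\cdot A_*e_n-T_*\cdot\xi}{e_n\cdot A_*e_n}\,x_n-\beta_*\mu(x')$$
uniformly. By the two boundary conditions in Step 4, $P$ is the first-order Taylor polynomial of $v$ at $0$.

Let $E_\theta$ refer to the original cylinder $Q_\theta$, whose image lies in $Q_{2\theta}$. By (8), $G_k$ contributes $o(\varepsilon_k^2)$ to both terms of $E_\theta(\tilde\ell_k)^2$. Step 3 therefore gives
$$\limsup_{k\to\infty}\frac{E_\theta(\tilde\ell_k)^2}{\varepsilon_k^2}\le\theta^{-n-2}\int_{Q_{2\theta}^+}|v-P|^2+\theta^{-n-1}\int_{B'_{2\theta}}|g-\mu|^2\le C\theta^2 .$$
In the original coordinates, $\tilde\ell_k=\ell_k+\varepsilon_k\mu\to0$. Together with Step 1, this proves the lemma. ∎

*Proof of Proposition 9.* Fix $\theta$ with $C_0\theta\le\theta^\alpha$, and take the corresponding $\delta$. Let $\varepsilon\in(0,\delta]$ be small, with $C_0\varepsilon/(1-\theta^\alpha)\le\delta/2$.

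Let $k$ be large, and recentre $(\Omega_k,w_k)$ at any $z\in\partial\Omega_k$ close enough to $0$. By (3), the resulting solution is $(1,0,\varepsilon)$-flat. It satisfies $|A_k(z)-A_*|+|V_k(z)-V_*|\le\delta/2$. Its rescaling by a factor $r\le1$ has $\omega\le\delta\varepsilon r^\alpha$, because $A,V\in C^{0,\alpha}$, $h\in L^\infty$ and $r_k\to0$.

We can therefore iterate Lemma 10. We obtain affine functions $\ell_i$ such that the solution is $(\theta^i,\ell_i,\varepsilon\theta^{i\alpha})$-flat and
$$\sup_{B'_{\theta^i}}|\ell_{i+1}-\ell_i|\le C_0\varepsilon\theta^{i(1+\alpha)}.$$
The slopes stay below $\delta/2$, so the iteration never stops. Undoing the recentring, we get a limit $\ell_z$ with $\ell_z(z')=z_n$, $|\nabla\ell_z|\le C\varepsilon$, and
$$\int_{(z+Q_r)\cap(\Omega_k\triangle\{x_n>\ell_z\})}|x_n-\ell_z|\le C\varepsilon^2r^{n+1+2\alpha},\qquad0<r\le1. \tag{11}$$

Here and in the next step we use two elementary inequalities on vertical lines. For a characteristic function $\chi$ on an interval containing $a$ and $b$, the quantity $J(a)=\int|\chi(t)-\chi_{\{t>a\}}||t-a|\,dt$ satisfies
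$$J(b)\le2J(a)+4|a-b|^2,\qquad|a-b|^2\le4\big(J(a)+J(b)\big).$$
The first gives (11). Apply the second with (11) at two boundary points $y,z$ near $0$, at a scale comparable to $|y-z|$. This bounds the affine function $\ell_y-\ell_z$ in $L^2$, and yields
$$|y_n-\ell_z(y')|\le C\varepsilon|y-z|^{1+\alpha},\qquad|\nabla\ell_y-\nabla\ell_z|\le C\varepsilon|y-z|^\alpha. \tag{12}$$

In particular, $|y_n-z_n|\le|y'-z'|/4$. For small $r$, the connected sets $Q_r\cap\{\pm x_n>r/2\}$ therefore miss $\partial\Omega_k$. By (11), the upper one lies in $\Omega_k$ and the lower one lies outside. So each vertical line through $Q_r$ meets $\partial\Omega_k\cap Q_r$ exactly once.

By (12), the resulting graph is $C^{1,\alpha}$, and its slope at $0$ is at most $C\varepsilon$. Since $\varepsilon$ can be arbitrarily small, $\nu(z_k)\to\nu$. ∎

## 5. Proof of Theorem 1

It suffices to prove the assertions about $\Omega$. The regularity of $u^{\rm sc}$ then follows from the $C^{1,\alpha}$ Schauder theory for the Dirichlet problem [GT, §8.11].

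**Case (a).** After a linear change of variables and multiplication of the solution by a constant, we have $A(0)=I$ and $V(0)=e_n$, and $\Omega$ locally misses a circular cone $\Gamma$ around $-e_n$. Blow up at $0$. Then $W$ and $\chi_\infty$ vanish on $\Gamma$. By (2) and Lemma 5, $W$ has one sign.

Every downward vertical ray enters $\Gamma$. Hence $U(x)=\int_{-\infty}^{x_n}W(x',t)\,dt$ is well defined, vanishes on $\Gamma$, and satisfies $\Delta U=\chi_\infty$. If $W\le0$, the subharmonic function $U$ attains its maximum, so $U\equiv0$. Thus $W\ge0$ in all cases, and $\partial_n\chi_\infty=\Delta W\ge0$.

If $U(x)>0$, then $W>0$ at some point below $x$. By monotonicity, $\chi_\infty=1$ a.e. near $x$. Also $\Delta U=0$ a.e. on $\{U=0\}$, since $U\in W^{2,2}_{\rm loc}$. Hence $\Delta U=\chi_{\{U>0\}}$.

By Lemma 7, either $U\equiv0$ or $U=\frac12(x\cdot\nu-c)_+^2$ with $c\ge0$. In the latter case $\nu_n>0$, because $U$ vanishes on $\Gamma$.

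If $U\equiv0$ or $c>0$, then $W$ vanishes near the segment $[-e_n,0]$. Lemma 4 then contradicts $0\in\partial\Omega_k$. So $W=\nu_n(x\cdot\nu)_+$. Uniform convergence and Lemma 4 give $\Omega_k\to\{x\cdot\nu>0\}$, and Proposition 9(T) applies with $z_k=0$.

**Case (b).** Take a solution with $V(0)=e$. Along a subsequence of any blow-up sequence, the boundaries converge locally uniformly to a global Lipschitz graph. If $W\not\equiv0$, apply Proposition 8 after normalising $A(0)=I$; a linear image of a Lipschitz epigraph is again one, after a rotation. It shows that the limit domain is a half-space transversal to $e$, so Proposition 9(T) applies.

It remains to find a nonzero blow-up centred at $0$. Put $m(z,r)=r^{-1}\sup_{B_r(z)}|w|$, and suppose to the contrary that $m(0,r)\to0$ as $r\to0$.

At a point $z$ with a tangent plane, formula (3) with base point $z$ gives
$$\lim_{r\to0}m(z,r)=b(z):=\frac{|V(z)\cdot\nu(z)|}{\nu(z)\cdot A(z)\nu(z)} .$$
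By hypothesis, there are such points $z_k\to0$ with $b(z_k)\ge2b_0>0$. Necessarily $z_k\neq0$, and $m(z_k,|z_k|)\le2m(0,2|z_k|)\to0$. By continuity in $r$, for large $k$ there is $r_k<|z_k|$ with $m(z_k,r_k)=b_0$.

The corresponding blow-up has $\sup_{B_1}|W|=b_0$. It is therefore a half-space solution (3), with slope of modulus $b_0$. Proposition 9 gives $\nu(z_k)\to\nu$. Hence $b(z_k)\to b_0$, a contradiction.

**Case (c).** We may assume that (b) fails. Then every limit of $\nu(z)$ as $z\to0$ is orthogonal to $\mathcal V$. In graph coordinates, $\nu_n$ has a positive lower bound. Since $\dim\mathcal V\ge n-1$, there is exactly one limit $\nu_0$, and $\nu_0^\perp=\mathcal V$.

The graph function is therefore differentiable at $0$, and $\Omega/r\to\{x\cdot\nu_0>0\}$ as $r\to0$. Proposition 9(S) completes the proof. ∎

## 6. Proof of Theorem 2

By Theorem 1(c), $\partial\Omega$ and $w|_{\overline\Omega}$ are $C^{1,\alpha}$ near $0$. Take a real or imaginary part and change variables linearly, so that
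$$A(0)=I,\qquad\nu(0)=e_2,\qquad V(0)=(\tau,\beta)\ne0.$$
Then $\nabla w(0)=\beta e_2$, and $A,V,h$ are smooth (analytic) functions of $(x,w)$.

Since $\beta$ may vanish, we apply the hodograph method of [KNS] to an auxiliary function. Let $p$ be positive and harmonic in $\Omega$ near $0$, with $p=0$ on $\partial\Omega$. Then $p$ is $C^{1,\alpha}$ up to the boundary, and by Hopf's lemma we can normalise $\nabla p(0)=e_2$.

Use the coordinates $y=(x_1,p(x))$, with inverse $x=(y_1,\phi(y))$, and put $Z(y)=w(x)$. With subscripts denoting $y$-derivatives,
$$\nabla_xp=\frac{(-\phi_1,1)}{\phi_2},\qquad\nabla_xw=\Big(Z_1-\frac{\phi_1Z_2}{\phi_2},\frac{Z_2}{\phi_2}\Big).$$
For a vector field $X=(X^1,X^2)$,
$$\phi_2\operatorname{div}_xX=\partial_1(\phi_2X^1)+\partial_2(X^2-\phi_1X^1).$$
Taking $X=\nabla_xp$ and $X=A\nabla_xw-V$ gives a quasilinear system in divergence form for $(\phi,Z)$ in $\{y_2>0\}$. Its boundary conditions are $Z=0$ and $(A\nabla_xw-V)\cdot(-\phi_1,1)=0$.

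The principal part of the linearisation at $0$ is
$$\Delta\dot\phi=0,\qquad\Delta(\dot Z-\beta\dot\phi)=0\qquad\text{in }\{y_2>0\},$$
$$\dot Z=0,\qquad\tau\dot\phi_1-\beta\dot\phi_2+\dot Z_2=0\qquad\text{on }\{y_2=0\}.$$
A decaying solution with tangential frequency $\xi\ne0$ has $\dot Z=0$ and $(i\tau\xi+\beta|\xi|)\dot\phi=0$, so it vanishes. Thus the complementing condition holds, even when $\beta=0$.

This linear problem also satisfies a local $C^{1,\alpha}$ estimate, for interior data $\operatorname{div}F$ with $F\in C^{0,\alpha}$ and for $C^{0,\alpha}$ data in the last boundary condition. Indeed, $\dot Z$ solves a Dirichlet problem. After subtracting the solution of another Dirichlet problem, we may take $\dot\phi$ harmonic. Then $\tau\dot\phi_1-\beta\dot\phi_2$ is harmonic with $C^{0,\alpha}$ boundary values. Privalov's theorem controls its conjugate $-(\beta\dot\phi_1+\tau\dot\phi_2)$, and hence $\nabla\dot\phi$.

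The difference quotients of $(\phi,Z)$ in $y_1$ are bounded in $C^{0,\alpha}$. They solve linear problems of this form, with data and coefficients bounded in $C^{0,\alpha}$, and with principal coefficients close to the constant ones above on a small half-disc. Freezing coefficients bounds them in $C^{1,\alpha}$ on a smaller half-disc.

Hence $\partial\Omega=\{x_2=\phi(x_1,0)\}$ is $C^{2,\alpha}$. By Schauder theory, so are $p$ and $w$, and therefore $\phi$ and $Z$.

Finally, a $C^{2,\alpha}$ solution of a smooth (analytic) second-order elliptic system with complementing boundary conditions is smooth (analytic) up to a flat boundary. This is the theorem of Agmon–Douglis–Nirenberg and Morrey; see [KNS]. ∎

## 7. Sharpness

The following examples adapt constructions from [CVX, §3].

**The geometric hypotheses.** Let $\Omega=(0,\pi)^d\times D$, where $D\subset\mathbb R^{n-d}$ is bounded and $D=\operatorname{int}\overline D$. Let $A=aI$ and $\rho=a$ with $0<a\ne1$, and let $\kappa=1$.

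For $j\le d$ the wave $\cos x_j$ is not scattered, with $u^{\rm sc}=0$, because $\sin x_j\,\partial_j\chi_\Omega=0$. Thus $e_1,\dots,e_d\in\mathcal V$ at every point of $(0,\pi)^d\times\partial D$.

* Take $n\ge3$, $d=n-2$ and $D$ a polygon. This shows that $n-1$ cannot be lowered in (c), and that the condition in (b) cannot be replaced by $V(x_0)\ne0$. For $n=2$, corners with $V(x_0)=0$ can be non-scattering [KSS1].
* Take $d=n-1$ and $D=\bigcup_{i\ge1}(4^{-i},2\cdot4^{-i})$. At $x_0=(\frac\pi2,\dots,\frac\pi2,0)$ there is an exterior half-space and $\dim\mathcal V\ge n-1$, but $\Omega$ is not an epigraph. So the condition on the axis in (a) is needed, and the Lipschitz hypothesis in (c) cannot be replaced by an exterior cone.

**The exponent.** Let $\Omega=\{x_n>f(x')\}$ near $0$, where $f$ is any $C^{1,\alpha}$ function with $f(0)=0$ and $\nabla f(0)=0$. Let $\eta$ be a cutoff supported near $0$ with $\eta(0)=1$. For small $t>0$, the map
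$$\Phi(x)=x+t\,\eta(x)(x_n-f(x'))e_n$$
is a $C^{1,\alpha}$ diffeomorphism of $\overline\Omega$ that fixes $\partial\Omega$. Put
$$A=\frac{D\Phi\,D\Phi^T}{\det D\Phi}\circ\Phi^{-1}\in C^{0,\alpha},\qquad\rho=\frac1{\det D\Phi}\circ\Phi^{-1}.$$
No wave is scattered, since one can take $u=u^{\rm inc}\circ\Phi^{-1}$ in $\Omega$. The eigenvalues of $A(0)$ are $(1+t)^{\pm1}\neq1$, so $\mathcal V=\mathbb R^n$. All three hypotheses of Theorem 1 hold, while $f$ is an arbitrary $C^{1,\alpha}$ function. The conclusion therefore cannot be improved.
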